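\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Liv\v{s}ic theorems for pairs of Banach cocycles]{Liv\v{s}ic theorems for pairs of Banach cocycles: existence and sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two H\"older Banach cocycles with equal periodic data are cohomologous with respect to a hyperbolic measure, provided one of them splits into spectral bands that are individually fiber bunched. The conjugacy is H\"older on compact sets of almost full measure. For matrix cocycles the proviso always holds, so no bunching is needed. On Hilbert space the statement fails exactly at our threshold. We also construct $GL(2,\R)$ cocycles with equal periodic data and no continuous conjugacy, which answers a question stated by Butler.
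\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to M$ be a dynamical system, and let $GL(X)$ be the group of bounded invertible operators on a Banach space $X$. Two maps $A,B:M\to GL(X)$ are \emph{cohomologous} if the equation
\begin{equation}\label{coh}
A(x)=C(fx)B(x)C(x)^{-1}
\end{equation}
has a solution $C:M\to GL(X)$. They have \emph{equal periodic data} if
\begin{equation}\label{per}
A(f^{n-1}p)\cdots A(p)=B(f^{n-1}p)\cdots B(p),\qquad \forall p=f^np,\ n\ge1.
\end{equation}
Liv\v{s}ic \cite{L71,L72} discovered that \eqref{per} implies \eqref{coh} for scalar H\"older functions over a hyperbolic system. In an abelian group one can always reduce to $B=\Id$. In $GL(X)$ one cannot, and three questions arise.
\begin{enumerate}
\item Does \eqref{per} give a measurable solution for every hyperbolic measure?
\item If a condition on the growth of $B$ is needed, what is the best one?
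\item Does \eqref{per} give a continuous solution when $f$ is uniformly hyperbolic?
\end{enumerate}
We recall what is known.

$\bullet$ \emph{Uniformly hyperbolic systems, $B=\Id$.} A H\"older solution exists. This is due to Kalinin \cite{K11} for matrices, to Grabarnik and Guysinsky \cite{GG} for Banach rings, and to Avila, Kocsard and Liu \cite{AKL} for diffeomorphism groups.

$\bullet$ \emph{Uniformly hyperbolic systems, general $B$.} Parry \cite{Pa} treated compact groups, and Schmidt \cite{Sch} cocycles of bounded distortion. For \emph{fiber bunched} $B$, a H\"older solution was found by Backes \cite{Ba} and Sadovskaya \cite{S15} for matrices, and by Sadovskaya \cite{S17} for $GL(X)$; see \cite{BK,S26} for diffeomorphism groups. Recently Kalinin and Sadovskaya \cite{KS26} treated matrix cocycles whose periodic exponents stay close to fixed numbers. Butler \cite[Section 1, Question (1)]{Bu} lists the general matrix case as open, in a form that allows continuously conjugate periodic data.

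$\bullet$ \emph{Nonuniformly hyperbolic systems.} The results we know concern $B=\Id$. For ergodic hyperbolic measures, see \cite[Supplement]{KH} for scalars and \cite{ZC19,BaP} for matrices. Backes and Poletti \cite{BaP} also obtain H\"older continuity on large sets when the measure has local product structure. Zou and Cao \cite[Theorem 1.1]{ZC} proved that for any $X$ and any hyperbolic measure $\mu$ there is a \emph{$\mu$-continuous} solution, that is, one which is continuous on each of countably many compact sets covering almost all of $M$.

In this paper we extend the theorem of Zou and Cao to pairs of cocycles, and we answer the three questions.

\subsection{A nonuniform Liv\v{s}ic theorem for two cocycles}
Let $\cB^n_x$, $n\in\Z$, be the cocycle generated by $B$. A \emph{system of bands} is a finite family $\cI$ of disjoint compact intervals $[a_i,b_i]$, $1\le i\le m$. Put
\[
|\cI|=\max_i(b_i-a_i),\qquad h_i(n)=\max\{a_in,b_in\}.
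\]
Let $\Gamma_B(\cI,\e,l)$ be the set of points $x$ at which there are projections $P_i(x)$, possibly zero, with $\sum_i P_i(x)=\Id$, with $P_i(x)P_j(x)=0$ for $i\ne j$, and with
\begin{equation}\label{good}
\|\cB^j_x\,P_i(x)\,(\cB^k_x)^{-1}\|\le l\,e^{\e|k|+h_i(j-k)},\qquad\forall j,k\in\Z.
\end{equation}
Put $\Gamma_B(\cI)=\bigcap_{\e>0}\bigcup_{l\ge1}\Gamma_B(\cI,\e,l)$. The \emph{band width} of $B$ at $x$ is
\[
w(B,x)=\inf\{|\cI|:x\in\Gamma_B(\cI)\}.
\]
This is a tempered version of the length of the longest Sacker--Sell spectral interval \cite{SS}. Let $\lambda_\pm(B,x)$ be the upper and lower Lyapunov exponents of $B$. We check in Section 2.1 that, almost everywhere for every invariant measure,
\begin{equation}\label{width}
w(B,x)\le\lambda_+(B,x)-\lambda_-(B,x),\qquad\text{and}\qquad w(B,x)=0\ \text{ if }\dim X<\infty.
\end{equation}
Let $\chi(x)$ be the smallest absolute value of a Lyapunov exponent of $Df$ at $x$. An invariant probability measure, ergodic or not, is \emph{hyperbolic} if $\chi(x)>0$ almost everywhere.

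\begin{theorem}\label{thmA}
Let $f$ be a $C^{1+\gamma}$ diffeomorphism of a compact manifold $M$, and let $\mu$ be a hyperbolic measure. Let $A,B:M\to GL(X)$ be $\alpha$-H\"older maps with equal periodic data, and assume that
\begin{equation}\label{hyp}
w(B,x)<\alpha\chi(x)\qquad\text{for $\mu$-a.e. }x.
\end{equation}
Then there is a map $C:M\to GL(X)$ which satisfies \eqref{coh} $\mu$-almost everywhere and is H\"older continuous on compact sets of measure arbitrarily close to $1$. If $\lambda_+(B,x)-\lambda_-(B,x)<\alpha\chi(x)$ almost everywhere, the H\"older exponent can be taken to be $\alpha$.
\end{theorem}

By \eqref{width} we obtain at once:

\begin{corollary}\label{cor}
Let $f$ and $\mu$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item Any two H\"older maps $A,B:M\to GL(d,\R)$ with equal periodic data are cohomologous $\mu$-almost everywhere, by a map which is H\"older on compact sets of measure arbitrarily close to $1$.
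\item For any $X$ and $B=\Id$, the $\mu$-continuous solution in \cite[Theorem 1.1]{ZC} can be chosen $\alpha$-H\"older on compact sets of measure arbitrarily close to $1$.
\end{enumerate}
\end{corollary}

Neither part uses ergodicity or local product structure. The theorem also applies when the periodic data are conjugated by an $\alpha$-H\"older map $S:M\to GL(X)$: replace $B$ by $(S\circ f)BS^{-1}$. A merely bounded conjugacy of the periodic data is not enough \cite{S13}. We do not determine the best H\"older exponent of $C$ when several bands are needed.

The proof follows the homoclinic method of \cite{Pa,Sch,Ba,S15}. Splitting the cocycle into bunched pieces is also the approach of \cite{KS26}, where the pieces must be bunched for the small H\"older exponent of the splitting. We construct holonomies band by band in a way that does not lose this exponent (Lemma \ref{hol}). This is what gives the threshold $\alpha\chi$.

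\subsection{Sharpness of the threshold}
The inequality in \eqref{hyp} cannot be made non-strict.

\begin{theorem}\label{thmB}
Let $f=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\mathbb T^2$, let $\mu$ be Lebesgue measure, and let $\chi=\log\frac{3+\sqrt5}2$. For every $\alpha\in(0,1]$ there are $\alpha$-H\"older maps $A,B:\mathbb T^2\to GL(\ell^2)$ with equal periodic data such that:
\begin{enumerate}
\item for every $\eta>0$ there is $c_\eta$ with $\|\cB^n_x\|\le c_\eta e^{(\alpha\chi/2+\eta)|n|}$ for all $x$ and all $n\in\Z$, so that $w(B,x)\le\alpha\chi$;
\item no weakly measurable $C:\mathbb T^2\to GL(\ell^2)$ satisfies \eqref{coh} $\mu$-almost everywhere.
\end{enumerate}
\end{theorem}

Thus Corollary \ref{cor}(1) fails in infinite dimensions. Moreover, the fiber bunching rate in the uniform theorem of \cite{S17} is optimal, even if one asks only for a measurable solution.

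\subsection{Continuity of solutions}
For $B=\Id$ over an Anosov diffeomorphism, Zou and Cao \cite[Theorem 1.2]{ZC} upgrade $\mu$-continuous solutions to H\"older ones when $\mu$ is ergodic and has full support and local product structure. For pairs, the solutions of Corollary \ref{cor}(1) cannot be upgraded, already in dimension two.

\begin{theorem}\label{thmC}
Let $r\ge1$ be an integer, and let $f$ be a transitive $C^r$ Anosov diffeomorphism of a compact connected manifold $M$. There are $C^r$ maps $A,B:M\to GL(2,\R)$ with equal periodic data for which \eqref{coh} has no continuous solution. The same holds, with Lipschitz maps, over any infinite mixing subshift of finite type.
\end{theorem}

This answers Butler's question in the negative. Like the example of Pollicott and Walkden \cite{PW} of a measurable but discontinuous conjugacy, ours is triangular and uses an irregular solution of a twisted scalar equation. The new feature is the equality of the periodic data.

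\section{Preliminaries and Notations}

We write $x_n=f^nx$. The letter $c$ denotes constants that may change from line to line.

\subsection{Cocycles and Exponents}
A map $G:M\to GL(X)$ generates the cocycle
\[
\cG^0_x=\Id,\qquad \cG^n_x=G(x_{n-1})\cdots G(x),\qquad \cG^{-n}_x=(\cG^n_{x_{-n}})^{-1}\qquad(n\ge1).
\]
The cocycles of $A$ and $B$ are $\cA$ and $\cB$. H\"older continuity refers to the metric $\|S-T\|+\|S^{-1}-T^{-1}\|$ on $GL(X)$, and $G$ will always be $\alpha$-H\"older. For an invariant measure, the limits
\[
\lambda_\pm(G,x)=\pm\lim_{n\to+\infty}\frac1n\log\|\cG^{\pm n}_x\|
\]
exist almost everywhere.

For a system of bands $\cI$, let $g$ be the least distance between two bands, with $g=\infty$ if $m=1$. We only use the sets $\Gamma_G(\cI,\e,l)$ with $\e\le g/2$. Let $L\ge2$ be a Lipschitz constant of $f^{\pm1}$, and put
\[
\beta=\beta(\cI)=\min\{\alpha,\ g/(4\log L)\}.
\]
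Thus $\beta=\alpha$ for a single band. We write $\cI^\eta$ for the system $\{[a_i-\eta,b_i+\eta]\}$, where $0<\eta<g/2$.

If $x\in\Gamma_G(\cI,\e,l)$, then $x_k\in\Gamma_G(\cI,\e,le^{\e|k|})$, with projections $\cG^k_xP_i(x)(\cG^k_x)^{-1}$. For $x,y\in\Gamma_G(\cI,\e,l)$ and $n\in\Z$, define
\[
U^{ij}_n(x,y)=P_i(y)(\cG^n_y)^{-1}\cG^n_xP_j(x).
\]
Then $U^{ij}_{n+1}-U^{ij}_n=P_i(y)(\cG^{n+1}_y)^{-1}\big(G(x_n)-G(y_n)\big)\cG^n_xP_j(x)$. So \eqref{good} gives
\begin{equation}\label{U}
\begin{split}
\|U^{ij}_n\|&\le l^2e^{\e|n|+h_i(-n)+h_j(n)},\\
\|U^{ij}_{n+1}-U^{ij}_n\|&\le cl^2e^{\e|n|+h_i(-n)+h_j(n)}\,d(x_n,y_n)^\alpha.
\end{split}
\end{equation}
Here $h_i(-n)+h_j(n)$ equals $(b_j-a_i)n$ for $n\ge0$, and $(b_i-a_j)|n|$ for $n\le0$. Consequently,
\begin{equation}\label{half}
\text{if $i\neq j$, then }\ \e|n|+h_i(-n)+h_j(n)\le-g|n|/2\ \text{ on one of the two half-lines.}
\end{equation}

The next lemma is a form of the standard H\"older continuity of invariant splittings; compare \cite{BP}.

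\begin{lemma}\label{proj}
The projections in \eqref{good} are unique, the set $\Gamma_G(\cI,\e,l)$ is closed, and on it
\[
\|P_i(x)-P_i(y)\|\le cl^2d(x,y)^\beta,
\]
where $c$ depends only on $f$, $G$ and $\cI$.
\end{lemma}

\begin{proof}
We may assume $m>1$. Let $i\ne j$. Along the half-line in \eqref{half} we have $U^{ij}_n\to0$. Also
\[
d(x_n,y_n)^\alpha\le c\,(L^{|n|}d(x,y))^\beta\le ce^{g|n|/4}d(x,y)^\beta.
\]
Summing the increments in \eqref{U} gives $\|P_i(y)P_j(x)\|\le cl^2d(x,y)^\beta$. Now use
\[
P_i(y)-P_i(x)=\sum_{j\ne i}\big(P_i(y)P_j(x)-P_j(y)P_i(x)\big).
\]
Taking $y=x$, with two choices of projections, proves uniqueness. The projections extend continuously to the closure, and \eqref{good} passes to the limit.
\end{proof}

In particular $\Gamma_G(\cI)$ is an invariant Borel set, and the $P_i$ are invariant under the cocycle.

Let $P(x)$ be any measurable invariant family of nonzero projections on an invariant set. Its \emph{forward exponent} is the bounded invariant function
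\[
\lambda(x)=\limsup_{n\to+\infty}\frac1n\log\|\cG^n_xP(x)\|.
\]
Its \emph{backward exponent} is defined in the same way with $\cG^{-n}_x$.

\begin{lemma}\label{temper}
For every invariant measure, almost every $x$, and every $\e>0$, there is $l$ such that
\[
\|\cG^n_{x_k}P(x_k)\|\le le^{\e|k|+(\lambda(x)+\e)n},\qquad\forall k\in\Z,\ n\ge0.
\]
The analogous statement holds for the backward exponent.
\end{lemma}

\begin{proof}
The function $u(x)=\log\sup_{n\ge0}\|\cG^n_xP(x)\|e^{-(\lambda(x)+\e)n}$ is finite, and $u-u\circ f$ is bounded above. By Birkhoff's theorem, $u(x_k)/k$ has limits in $[-\infty,\infty]$ as $k\to\pm\infty$, almost everywhere. By recurrence these limits are $0$.
\end{proof}

It follows that complementary invariant projections $P_i$, with forward exponents at most $b_i$ and backward exponents at most $-a_i$, place almost every point in $\Gamma_G(\cI^\eta)$. We apply this to the countably many systems with rational endpoints. The single projection $\Id$ gives the first assertion in \eqref{width}, and the Oseledets projections give the second.

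\subsection{Hyperbolic Measure and Shadowing Lemma}
Let $K\subset M$ be compact and let $N_0\ge1$. A \emph{letter} is a pair $(y,n)$ with $y,f^ny\in K$ and $n\ge N_0$. A \emph{code} is a sequence of letters $\omega=(\omega_k)_{k\in\Z}$. The space $\Sigma$ of codes carries the product of the discrete topologies, and $\sigma$ is the shift. If $\omega_k=(y^k,n_k)$, we define times $t_k$, a pseudo-orbit $(\xi_n)$ and its \emph{jumps} $\delta_k$ by
\[
t_0=0,\quad t_{k+1}=t_k+n_k,\qquad \xi_{t_k+j}=f^jy^k\ \ (0\le j<n_k),\qquad \delta_k=d(f\xi_{t_k-1},\xi_{t_k}).
\]
Note that $\delta_k\le\diam K$. We also put $d_n=\min_k|n-t_k|$.

The following is Katok's shadowing lemma. We include a proof because we need the exact rate.

\begin{lemma}\label{shadow}
Let $\chi>0$. The set $\{x:\chi(x)>\chi\}$ is covered, modulo $\mu$-null sets, by countably many compact sets $\Lambda$ with the following property. There is $c$ such that, for every compact $K\subset\Lambda$ of small enough diameter and every $N_0$, there is a map $\pi:\Sigma\to M$ satisfying:
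\begin{itemize}
\item[(S1)] $\pi(\sigma\omega)=f^{t_1}\pi(\omega)$;
\item[(S2)] $d(f^n\pi\omega,\xi_n)\le c\sup_k\delta_ke^{-\chi|n-t_k|}$ for all $n\in\Z$;
\item[(S3)] if $\omega_k=\omega_k'$ for $k_1\le k<k_2$, where $-\infty\le k_1\le0\le k_2\le\infty$, then
\[
d(f^n\pi\omega,f^n\pi\omega')\le ce^{-\chi\min\{n-t_{k_1},\,t_{k_2}-n\}}\qquad\text{for }t_{k_1}\le n\le t_{k_2}.
\]
\end{itemize}
In particular $\pi$ is continuous and sends periodic codes to periodic points.
\end{lemma}

\begin{proof}
Passing to countably many invariant subsets, we may assume that the stable dimension is constant and that $\chi(x)>\chi_1>\chi_2>\chi$ for some constants $\chi_1,\chi_2$.

We use Pesin charts \cite[Theorem S.3.1]{KH}. For small $\e_0>0$ and almost every $x$ there are linear isomorphisms $J_x:\R^s\times\R^u\to T_xM$ and radii $r(x)\in(0,1]$, measurable in $x$, with these properties:
\begin{itemize}
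\item $e^{-\e_0}\le r(fx)/r(x)\le e^{\e_0}$;
\item the maps $\Psi_x=\exp_x\circ J_x$ are uniformly Lipschitz embeddings of $B(0,r(x))$;
\item on that ball, $\Psi_{fx}^{-1}f\Psi_x$ is $\e_0$-close in $C^1$ to its linear part $D_x$;
\item $D_x$ is uniformly bounded and block diagonal, with $\|D_x|_{\R^s}\|\le e^{-\chi_2}$ and $\|D_x^{-1}|_{\R^u}\|\le e^{-\chi_2}$.
\end{itemize}
By Lusin's theorem it suffices to treat a compact set $\Lambda$ on which $J_x$ is continuous and $r$ is bounded below.

Call a bounded positive sequence $\rho$ a \emph{weight} if $e^{-\chi}\le\rho_{n+1}/\rho_n\le e^\chi$, and put $\|v\|_\rho=\sup_n|v_n|/\rho_n$. For bounded $(u_n)$, the equation $v_{n+1}-D_{\xi_n}v_n=u_n$ has a unique bounded solution. It is obtained by summing the stable components over the past and the unstable ones over the future. Hence
\begin{equation}\label{green}
\|v\|_\rho\le c_1\|u\|_\rho\qquad\text{for every weight }\rho,
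\end{equation}
where $c_1$ depends only on $\chi$ and $\chi_2$. Choose $\e_0\le\chi$ with $2\e_0c_1\le1/2$.

Write $\Psi_{\xi_{n+1}}^{-1}f\Psi_{\xi_n}=D_{\xi_n}+\varphi_n$. Both ends of every letter lie in $\Lambda$, so $r(\xi_n)\ge c^{-1}e^{-\e_0d_n}$. The transition maps $\Psi_y^{-1}\Psi_x$, for $x,y\in K$, tend to the identity in $C^1$ on a fixed ball as $\diam K\to0$. So for small $\diam K$, the map $\varphi_n$ is $2\e_0$-Lipschitz on the ball of radius $r_1e^{-\chi d_n}$, where $r_1>0$ depends only on $\Lambda$. Moreover $|\varphi_n(0)|\le c\delta_k$ if $n+1=t_k$, and $\varphi_n(0)=0$ otherwise.

By \eqref{green} and the contraction principle, for small $\diam K$ the equation $v_{n+1}-D_{\xi_n}v_n=\varphi_n(v_n)$ has a unique solution with $|v_n|\le r_1e^{-\chi d_n}$. Put $\pi\omega=\Psi_{\xi_0}(v_0)$. Then $f^n\pi\omega=\Psi_{\xi_n}(v_n)$, and (S1) follows from uniqueness. For (S2), apply \eqref{green} with the weight $\delta+\sup_k\delta_ke^{-\chi|n-t_k|}$, absorb the Lipschitz term, and let $\delta\to0$.

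For (S3), let $v''_n$ be the difference of the two solutions for $t_{k_1}\le n<t_{k_2}$, and zero for other $n$. Then $|v''_{n+1}-D_{\xi_n}v''_n|\le2\e_0|v''_n|$, except when $n+1\in\{t_{k_1},t_{k_2}\}$, where the left side is at most $c$. Argue as before with the weight $\delta+e^{-\chi|n-t_{k_1}|}+e^{-\chi|n-t_{k_2}|}$.
\end{proof}

Let $K_0$ be the set of points of $K$ that return to $K$ infinitely often in both time directions. It has full measure in $K$. The orbit of any $x\in K_0$ can be cut into letters. This gives a code $\omega$ without jumps, and $\pi\omega=x$ by (S2). We call $\omega$ a \emph{code of $x$}.

\subsection{Bands along shadowing orbits}
The next lemma adapts the spectral argument of Mather \cite{Ma}.

\begin{lemma}\label{robust}
Fix $\chi$ and $\Lambda$ as in Lemma \ref{shadow}, a system $\cI$, and $l\ge1$. Let $0<\eta<g/2$ and $0<\e\le\min\{\alpha\chi,\,g/2-\eta\}$. Suppose that $K\subset\Lambda\cap\Gamma_G(\cI,\e,l)$ is compact with small enough diameter, and that $N_0$ is large enough. Then $\pi(\Sigma)\subset\Gamma_G(\cI^\eta,\e,l')$ for some $l'\ge l$.
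\end{lemma}

\begin{proof}
For $y$ on the orbit of a point of $K$, define the Lyapunov norm
\[
|v|_y=\max_i\sup_{n\in\Z}e^{-h_i(n)}\|\cG^n_yP_i(y)v\|.
\]
Since $h_i$ is subadditive, $|\cG^k_yP_i(y)v|_{y_k}\le e^{h_i(k)}|v|_y$. Fix $\omega\in\Sigma$, and let $X_n$ be $X$ with the norm $|\cdot|_{\xi_n}$. Applying \eqref{good} at the nearer end of the letter gives
\begin{equation}\label{norms}
\|v\|/m\le|v|_{\xi_n}\le le^{\e d_n}\|v\|.
\end{equation}

Define $L_n,L'_n:X_n\to X_{n+1}$ by
\[
L_n=V_nG(\xi_n),\quad\text{where } V_n=\sum_iP_i(\xi_{n+1})P_i(f\xi_n),\qquad L_n'=G(f^n\pi\omega).
\]
Then $L_nP_i(\xi_n)=P_i(\xi_{n+1})L_n$. We have $V_n=\Id$ unless $n+1$ is one of the $t_k$. In that case $\|V_n-\Id\|\le c(\diam K)^\beta\le1/2$, so $V_n^{\pm1}$ has norm at most $2ml$ between the Lyapunov norms at $f\xi_n$ and $\xi_{n+1}$.

Let $\bL$ and $\bL'$ be the weighted shifts defined by $(L_n)$ and $(L_n')$ on the complexification of the $\ell^1$-sum of the $X_n$. Let $\mathbf P_i=\bigoplus_nP_i(\xi_n)$. If $(2ml)^{1/N_0}\le e^{\eta/2}$, then
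\[
\|\bL^n\mathbf P_i\|\le ce^{h_i(n)+\eta|n|/2},\qquad\forall n\in\Z.
\]
By Neumann series, the resolvent of $\bL$ is bounded, independently of $\omega$ and $K$, outside the annuli $\{e^{a_i-\eta}<|z|<e^{b_i+\eta}\}$. On the other hand, (S2), \eqref{norms} and $\e\le\alpha\chi$ give $\|\bL'-\bL\|\le c(\diam K)^\beta$. So for small $\diam K$ the resolvent of $\bL'$ is also uniformly bounded there.

Let $\mathbf Q_i$ be the Riesz projections of $\bL'$ for these annuli. They are real, and Cauchy's formula gives
\[
\|(\bL')^n\mathbf Q_i\|\le ce^{h_i(n)+\eta|n|},\qquad\forall n\in\Z.
\]
For $|\zeta|=1$, multiplication of the $n$th coordinate by $\zeta^n$ conjugates $\bL'$ to $\zeta\bL'$. It therefore commutes with $\mathbf Q_i$, and so $\mathbf Q_i$ preserves each $X_n$. By \eqref{norms} and $d_k\le|k|$, the restrictions $\mathbf Q_i|_{X_0}$ satisfy \eqref{good} at $\pi\omega$ for the system $\cI^\eta$.
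\end{proof}

Thus for any $\eta$, and any sufficiently small $\e$, the set $\Gamma_G(\cI)\cap\{\chi(x)>\chi\}$ is covered modulo null sets by countably many sets $K$ to which Lemma \ref{robust} applies.

\section{Proof of Theorem \ref{thmA}}

Throughout this section, $A$ and $B$ satisfy \eqref{per}. We first show that $A$ has the same bands as $B$. We then construct holonomies, and solve the equation on $\Sigma$ and finally on $M$.

\subsection{The bands of $A$}

\begin{lemma}\label{periodic}
Let $p\in\Gamma_B(\cI,\e,l)$ be periodic, and let $P_i$ be the projections of $B$. Then $A(p)P_i(p)=P_i(fp)A(p)$. If also $p\in\Gamma_A(\cI,\e,l)$, then $A$ and $B$ have the same projections at $p$.
\end{lemma}

\begin{proof}
Let $n\in\Z$ be a multiple of the period. Then $\cA^n_{fp}A(p)=A(p)\cA^n_p$, so by \eqref{per},
\[
P_i(fp)A(p)P_j(p)=P_i(fp)(\cB^n_{fp})^{-1}A(p)\,\cB^n_pP_j(p).
\]
For $i\ne j$, the right side tends to $0$ along the half-line in \eqref{half}. This proves the first claim. For the second, let $P_i'$ be the projections of $A$, and argue in the same way with $P_i'(p)P_j(p)=P_i'(p)(\cA^n_p)^{-1}\cB^n_pP_j(p)$.
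\end{proof}

The next proof is a variant, for a single band, of the periodic approximation of exponents in \cite{K11,KS18}.

\begin{proposition}\label{transfer}
Let $\chi>0$ and $M'=\Gamma_B(\cI)\cap\{\chi(x)>\chi\}$. Then almost every point of $M'$ lies in $\Gamma_A(\cI^\eta)$ for all small $\eta>0$.
\end{proposition}

\begin{proof}
Let $P_i$ be the projections of $B$, and let $K\subset\Lambda$ be as in Lemma \ref{robust} for $G=B$. Periodic codes are dense in $\Sigma$. So every $x\in K_0$ is a limit of periodic points in $\Gamma_B(\cI^\eta,\e,l')$. By Lemma \ref{periodic}, $B(p)^{-1}A(p)$ commutes with $P_i(p)$ at these points, and by Lemma \ref{proj} the same holds at $x$. Hence $P_i$ is invariant under $\cA$ almost everywhere on $M'$.

Let $\lambda=\lambda(x)$ be the forward exponent of $P_i$ for $\cA$, on the set where $P_i\neq0$. We claim that $\lambda\le b_i$ almost everywhere. The same claim for $f^{-1}$ bounds the backward exponent by $-a_i$, and then Lemma \ref{temper} finishes the proof.

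Fix small $\eta$ and $\theta\in(0,1)$. Put $\kappa=\beta(\cI^\eta)\chi\theta/2$, and take $\e\le\kappa/8$ small enough for Lemma \ref{robust}. Cover $M'$ by sets $K$ as in that lemma. Almost every $x\in K$ visits $K$ with positive frequency in both directions. So for all large $n$ there are
\[
s\in[\theta n,2\theta n],\qquad t\in[(1+\theta)n,(1+2\theta)n]\qquad\text{with }x_{-s},x_t\in K.
\]
The constant code with letter $(x_{-s},s+t)$ gives a point of period $N=s+t$, which we call $p_{-s}=f^{-s}p$. For $0\le j\le n$ we have $d(p_j,x_j)\le ce^{-\chi\theta n}$, and both points lie in $\Gamma_B(\cI^\eta,\e,l'e^{3\e n})$. By Lemma \ref{proj}, the operators
\[
G_j=A(x_j)P_i(x_j),\qquad G_j'=A(p_j)P_i(p_j)
\]
satisfy $\|G_j'-G_j\|\le ce^{(6\e-2\kappa)n}\le e^{-\kappa n}$ for large $n$.

By Lemma \ref{temper}, for large $n$ we have $\|G_{j-1}\cdots G_k\|\le e^{3\e n+\lambda(j-k)}$ whenever $0\le k\le j\le n$. Also $G_{n-1}\cdots G_0=\cA^n_xP_i(x)$, and by Lemma \ref{periodic}, $G'_{n-1}\cdots G'_0=\cA^n_pP_i(p)$. Expanding the latter product in the differences $G_j'-G_j$ gives
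\[
\|\cA^n_pP_i(p)-\cA^n_xP_i(x)\|\le\sum_{r=1}^n\binom nr e^{3\e(r+1)n+\lambda(n-r)-\kappa rn}\le cn\,e^{(\lambda+6\e-\kappa)n}.
\]
Since $7\e<\kappa$, we get $\|\cA^n_pP_i(p)\|\ge\frac12e^{(\lambda-\e)n}$ for infinitely many $n$.

On the other hand, $\cA^n_p=(\cA^{N-n}_{p_n})^{-1}\cB^N_p$ by \eqref{per}, and $0\le N-n\le4\theta n$. With $R=\max\{1,\sup\|A^{-1}\|\}$, this gives
\[
\|\cA^n_pP_i(p)\|\le R^{4\theta n}\,l'e^{3\e n+(b_i+\eta)N}.
\]
Therefore $\lambda\le b_i+\eta+4\e+4\theta(\log R+|b_i+\eta|)$ almost everywhere on $M'$. Letting $\theta$ and $\eta$ tend to zero along sequences proves the claim.
\end{proof}

By \eqref{hyp}, almost every point lies in one of countably many sets $\Gamma_B(\cI_0)\cap\{\chi(x)>\chi\}$, where $\chi$ and the endpoints of $\cI_0$ are rational and $|\cI_0|<\alpha\chi$. Under the stronger hypothesis of the theorem, we may use only systems with one band. Apply Proposition \ref{transfer}, and then Lemma \ref{robust} to both cocycles, enlarging the bands slightly each time. We conclude that almost all of $M$ is covered by countably many compact sets $K$ of positive measure, each equipped with $\chi,\cI,\e,l,N_0$ such that
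\begin{equation}\label{setup}
\pi(\Sigma)\subset\Gamma_A(\cI,\e,l)\cap\Gamma_B(\cI,\e,l),\qquad |\cI|+\e<\alpha\chi.
\end{equation}
By Lemmas \ref{periodic} and \ref{proj} and the density of periodic codes, $A$ and $B$ have the same projections $P_i$ on $\pi(\Sigma)$. We now fix one such $K$, and write $w=|\cI|$ and $\beta=\beta(\cI)$.

\subsection{Holonomies of the bands}
Write $\omega'\in W^s(\omega)$ if $\omega'_k=\omega_k$ for all $k\ge0$, and $\omega'\in W^u(\omega)$ if $\omega'_k=\omega_k$ for all $k<0$. Put $x=\pi\omega$ and $y=\pi\omega'$. In these two cases, respectively, let
\[
\Delta(\omega,\omega')=\sup_{n\ge0}e^{\chi n}d(x_n,y_n),\qquad \Delta(\omega,\omega')=\sup_{n\le0}e^{\chi|n|}d(x_n,y_n).
\]
By (S3), $\Delta$ is uniformly bounded. For $G\in\{A,B\}$ define
\[
H^{G,s}_{\omega,\omega'}=\lim_{n\to+\infty}\sum_iU^{ii}_n(x,y),\qquad H^{G,u}_{\omega,\omega'}=\lim_{n\to-\infty}\sum_iU^{ii}_n(x,y).
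\]
For one band these are the usual holonomies, as in \cite{Vi}.

\begin{lemma}\label{hol}
Let $*\in\{s,u\}$ and $\omega',\omega''\in W^*(\omega)$. The limit $H_{\omega,\omega'}=H^{G,*}_{\omega,\omega'}$ exists and is continuous in $(\omega,\omega')$. Moreover:
\begin{enumerate}
\item $\|H_{\omega,\omega'}-\sum_iP_i(y)P_i(x)\|\le c\Delta(\omega,\omega')^\alpha$;
\item $H_{\omega,\omega'}P_i(x)=P_i(y)H_{\omega,\omega'}$;
\item $H_{\sigma^k\omega,\sigma^k\omega'}\,\cG^{t_k}_x=\cG^{t_k}_yH_{\omega,\omega'}$, for $k\ge0$ if $*=s$, and for $k\le0$ if $*=u$;
\item $H_{\omega,\omega}=\Id$ and $H_{\omega',\omega''}H_{\omega,\omega'}=H_{\omega,\omega''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $*=s$; the other case is symmetric. By \eqref{U}, for $n\ge0$,
\begin{equation}\label{incr}
\|U^{ij}_{n+1}(x,y)-U^{ij}_n(x,y)\|\le c\Delta^\alpha e^{(b_j-a_i+\e-\alpha\chi)n}.
\end{equation}
For $i=j$ this is summable by \eqref{setup}. We obtain uniform convergence, continuity and (1). Items (2) and (3) follow from the definition and the invariance of the projections.

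For (4), let $z=\pi\omega''$. Then
\[
U^{ii}_n(x,z)=\sum_jU^{ij}_n(y,z)\,U^{ji}_n(x,y),
\]
and we must show that the terms with $j\ne i$ tend to zero. Suppose that the $i$th band lies above the $j$th; otherwise exchange the roles of the two factors. Then $U^{ij}_n(y,z)\to0$. Summing \eqref{incr} from $n$ to $\infty$ for the first factor, and from $0$ to $n$ for the second, gives for $n\geq1$
\[
\|U^{ij}_n(y,z)\|\le ce^{(b_j-a_i+\e-\alpha\chi)n},\qquad
\|U^{ji}_n(x,y)\|\le cn\big(1+e^{(b_i-a_j+\e-\alpha\chi)n}\big).
\]
The product is at most $cn\big(e^{(\e-\alpha\chi)n}+e^{2(w+\e-\alpha\chi)n}\big)$, which tends to $0$.
\end{proof}

Let $\cD_\omega$ be the algebra of operators that commute with all $P_i(\pi\omega)$. Define linear maps $\bH^*_{\omega,\omega'}:\cD_\omega\to\cD_{\omega'}$ and $\bF^k_\omega:\cD_\omega\to\cD_{\sigma^k\omega}$ by
\[
\bH^*_{\omega,\omega'}Y=H^{A,*}_{\omega,\omega'}\,Y\,H^{B,*}_{\omega',\omega},\qquad
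\bF^k_\omega Y=\cA^{t_k}_x\,Y\,(\cB^{t_k}_x)^{-1}.
\]
The maps $\bH^*$ are uniformly bounded and inherit the rules (3) and (4). We also have
\begin{align}
\|\bH^*_{\omega,\omega'}Y-Y\|&\le c\Delta(\omega,\omega')^\beta\|Y\|,\label{Hbeta}\\
\|\bH^*_{\omega,\omega'}\Id-\Id\|&\le c\Delta(\omega,\omega')^\alpha,\label{Halpha}\\
\|\bF^k_\omega Y\|&\le ce^{(w+\e)|t_k|}\|Y\|.\label{F}
\end{align}
Indeed, \eqref{Hbeta} follows from (1) and Lemma \ref{proj}. For \eqref{Halpha}, the operator $\sum_i P_i(y)P_i(x)$ in (1) is the same for $A$ and $B$, so $\|H^{A,*}-H^{B,*}\|\le c\Delta^\alpha$. For \eqref{F}, write $Y=\sum_iP_i(x)YP_i(x)$ and use \eqref{good}. Finally, \eqref{per} gives $\bF^k_\omega\Id=\Id$ whenever $\sigma^k\omega=\omega$.

\subsection{Solving the equation on $\Sigma$}

\begin{proposition}\label{symbolic}
There is a continuous map $\widehat C:\Sigma\to GL(X)$, with $\widehat C(\omega)\in\cD_\omega$ and $\widehat C^{\pm1}$ bounded, such that
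\[
\widehat C(\sigma\omega)=\bF^1_\omega\widehat C(\omega),\qquad \widehat C(\omega')=\bH^*_{\omega,\omega'}\widehat C(\omega)\quad\text{for }\omega'\in W^*(\omega),\ *\in\{s,u\}.
\]
\end{proposition}

\begin{proof}
Fix a letter $o$, of length $\tau$, and let $q$ be the constant code with this letter. Let $[\omega,\omega']$ be the code that agrees with $\omega$ for $k<0$ and with $\omega'$ for $k\ge0$. Let $\Sigma^s$ and $\Sigma^u$ be the sets of codes that are eventually equal to $o$ in the future and in the past, respectively. On these sets define, for large $k$,
\[
C^s(\omega)=\bF^{-k}_{\sigma^k\omega}\bH^s_{q,\sigma^k\omega}\Id,\qquad
C^u(\omega)=\bF^{k}_{\sigma^{-k}\omega}\bH^u_{q,\sigma^{-k}\omega}\Id.
\]
By Lemma \ref{hol} and $\bF^1_q\Id=\Id$, these do not depend on $k$, and $C^*$ is invariant under $\bF$ and $\bH^*$.

We claim that $C^s(z)=C^u(z)$ for every code $z\in\Sigma^s\cap\Sigma^u$. Let $z_k=o$ for $|k|\ge k_0$; constants may now depend on $z$. For $n>k_0$, let $p$ be the code of period $2n$ that agrees with $z$ on $[-n,n)$. Put $v=[z,p]\in\Sigma^u$ and $u=[p,z]\in\Sigma^s$, and set
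\begin{align*}
Y_-&=\bH^s_{v,p}C^u(v)=\bH^s_{v,p}\bH^u_{z,v}C^u(z),\\
Y_+&=\bH^u_{u,p}C^s(u)=\bH^u_{u,p}\bH^s_{z,u}C^s(z).
\end{align*}
The codes $z,p,u,v$ agree on $[-n,n)$. By (S3) and \eqref{Hbeta}, $Y_-\to C^u(z)$ and $Y_+\to C^s(z)$ as $n\to\infty$.

Let $p'=\sigma^np=\sigma^{-n}p$. By invariance,
\[
\bF^{-n}_pY_-=\bH^s_{\sigma^{-n}v,p'}\bH^u_{q,\sigma^{-n}v}\Id,\qquad
\bF^{n}_pY_+=\bH^u_{\sigma^nu,p'}\bH^s_{q,\sigma^nu}\Id.
\]
The codes $p'$, $\sigma^{-n}v$ and $\sigma^nu$ agree with $q$ for $|k|<n-k_0$. So all four holonomies here have $\Delta\le ce^{-\chi\tau n}$. By \eqref{Halpha},
\[
\bF^{\pm n}_pY_\pm=\Id+E_\pm,\qquad E_\pm\in\cD_{p'},\qquad\|E_\pm\|\le ce^{-\alpha\chi\tau n}.
\]
Since $\bF^{2n}_{p'}\Id=\Id$, we have $\bF^n_{p'}\Id=\bF^{-n}_{p'}\Id$. Also $|t_{\pm n}(p')|=\tau n+O(1)$. Hence \eqref{F} gives
\[
\|Y_--Y_+\|=\|\bF^n_{p'}E_--\bF^{-n}_{p'}E_+\|\le ce^{(w+\e-\alpha\chi)\tau n}\to0.
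\]
This proves the claim.

Now define
\[
\widehat C(\omega)=\bH^s_{[q,\omega],\omega}\bH^u_{q,[q,\omega]}\Id.
\]
This map is continuous, and it is bounded together with its inverse. If $z\in\Sigma^s\cap\Sigma^u$, the claim applies to both $[q,z]$ and $z$, so $\widehat C(z)=C^s(z)=C^u(z)$. Thus the required identities hold on $\Sigma^s\cap\Sigma^u$. Replacing the letters with $|k|>n$ by $o$ approximates any code and preserves the relations $W^s$ and $W^u$. So the identities hold everywhere by continuity.
\end{proof}

\subsection{Solving the equation on $M$}
Let $x,y\in K_0$, with codes $\omega,\omega'$. The code $\zeta=[\omega,\omega']$ has at most one nonzero jump, namely $\delta_0=d(x,y)$. By (S2), both $\Delta(\omega,\zeta)$ and $\Delta(\zeta,\omega')$ are at most $c\,d(x,y)$. Proposition \ref{symbolic} and \eqref{Hbeta} give
\[
\|\widehat C(\omega)-\widehat C(\omega')\|\le c\,d(x,y)^\beta.
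\]
So $C(x)=\widehat C(\omega)$ does not depend on the code of $x$, and $C^{\pm1}$ are $\beta$-H\"older on $K_0$.

Suppose that $x,x_n\in K_0$. If $n\ge N_0$, we can choose a code of $x$ with $\omega_0=(x,n)$, and we get
\begin{equation}\label{return}
C(x_n)=\cA^n_x\,C(x)\,(\cB^n_x)^{-1}.
\end{equation}
For other $n\in\Z$, the same identity follows by comparing both points with a much later return. Hence \eqref{return} extends $C$ consistently to the invariant Borel set $M_K=\bigcup_{n\in\Z}f^nK_0$. The extension satisfies \eqref{coh} and is $\beta$-H\"older on each $f^nK_0$.

Enumerate the countably many sets $K$. At each point, use the solution from the first $M_K$ that contains it, and put $C=\Id$ on the remaining null set. Since each $M_K$ is invariant, $C$ satisfies \eqref{coh} almost everywhere. Almost all of $M$ is a countable disjoint union of Borel sets on which $C$ is H\"older. Choose compact subsets of finitely many of them, with total measure as close to $1$ as we wish. These compact sets are at positive distance from each other, so $C$ is H\"older on their union. If only systems with one band were used, every exponent $\beta$ equals $\alpha$. This proves Theorem \ref{thmA}.\qed

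\section{Proof of Theorem \ref{thmB}}

The cocycles will be direct sums of finite-dimensional blocks. In each block, $m$ spaces are arranged in a cycle and joined by triangular entries, and the two cocycles differ by a twist $e^\e$ around the cycle. Every short orbit segment leaves some edge idle. Moving the twist to an idle edge conjugates the periodic data at small H\"older cost. A solution of \eqref{coh}, however, must place the twist on all orbits at once.

We use the flat metric, for which $f^{\pm1}$ is $e^\chi$-Lipschitz. Let $\|\cdot\|_\alpha$ be the sum of the supremum norm and the $\alpha$-H\"older seminorm. A function bounded by $c$, with Lipschitz constant $c\ell$ where $\ell\ge1$, has $\|\cdot\|_\alpha\le3c\ell^\alpha$. Constants below do not depend on $k$ or $k_0$.

\subsection{The construction}
Let $k_0$ be large. For $k\ge k_0$ put
\[
D_k=\lceil k\log k\log\log k\rceil,\qquad m_k=2D_k+2,\qquad Q_{k_0}=1,\quad Q_{k+1}=5m_kQ_k.
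\]
Then $\sum_k1/m_k=\infty$ and $\log Q_{k+1}\le k\log(5m_k)=o(D_k)$. Fix $k$. Write $D=D_k$, $m=m_k$ and $Q=Q_{k+1}\ge5m$, and set
\[
N=D^2,\qquad\kappa=\alpha\chi+\frac{6\log Q}{D},\qquad\e=Q^{-4}e^{-\alpha\chi D},\qquad H=Q^2/\e.
\]
Note that $\kappa\to\alpha\chi$ as $k\to\infty$.

\emph{Strips.} Let $x^1$ be the first coordinate of $x$. For $a\in\Z/m\Z$ let
\[
J_a=\{x:\ Q_kx^1\bmod1\in[a/m,(a+1)/m)\}.
\]
Divide this interval into five equal parts, and let $E_a=E_{k,a}\subset J_a$ correspond to the middle one. Then $\mu(E_a)=1/(5m)$. The set $E_{k,a}$ prescribes the $k$th digit of $x^1$ in the mixed base $(5m_k)_k$. Hence sets $E_{k,a}$ with different $k$ are independent.

Choose $Q$-Lipschitz functions $g_a,\tilde g_a$ with values in $[0,1]$ such that $g_a=1$ on $E_a$, $\tilde g_a=1$ wherever $g_a\ne0$, and $\tilde g_a=0$ outside $J_a$. Put
\[
u_a(x)=1-\max_{|j|\le D}\tilde g_a(f^jx),\qquad w_a=u_a\Big/\sum_bu_b.
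\]
An orbit segment of length $2D+1<m$ misses some $J_b$, so $\sum_bu_b\ge1$. Thus $\sum_a w_a=1$, each $w_a$ is $Q^2e^{\chi D}$-Lipschitz, and
\begin{equation}\label{idle}
w_a(x)\,g_a(f^{-j}x)=0\qquad\text{for }|j|\le D.
\end{equation}

\emph{Blocks.} Let $X_k=\bigoplus_{a\in\Z/m\Z}V_a$, where each $V_a=V_{k,a}$ has an orthonormal basis $(e_j)_{|j|\le N}$. Define
\[
T_\pm e_j=e^{\mp\kappa(|j+1|-|j|)/2}e_{j+1}\quad(j<N),\qquad T_\pm e_N=e_{-N}.
\]
Then $T_\pm^{2N+1}=\Id$. Choose positive numbers $r_a=r_{k,a}$, distinct for all pairs $(k,a)$, with $|\log r_a|\le1/N$. Let $T$ act on $V_a$ as $r_aT_+$ for even $a$, and as $r_aT_-$ for odd $a$.

Let $a'$ be the even and $a''$ the odd element of the edge $\{a,a+1\}$. Define $Y_a(x):V_{a''}\to V_{a'}$, extended by zero on the other summands, by
\[
Y_a(x)e_j=He^{-\kappa|j|}(r_{a'}/r_{a''})^j\,g_a(f^{-j}x)\,e_j.
\]
Put $Y=\sum_aY_a$ and $Y^\sharp=e^\e Y_0+\sum_{a\ne0}Y_a$. These operators send odd summands to even ones and kill the even ones, so any product of two of them vanishes. Define
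\[
B_k=(\Id+Y\circ f)\,T\,(\Id-Y),\qquad B_k^\sharp=(\Id+Y^\sharp\circ f)\,T\,(\Id-Y^\sharp).
\]
Finally put $d_0=0$ and $d_a=\e(w_0+\dots+w_{a-1}-1)$ for $1\le a<m$. Let $\Theta(x)$ act on $V_a$ as the scalar $e^{d_a(x)}$, and define
\[
S_k=(\Id+Y^\sharp)\,\Theta\,(\Id-Y).
\]

\begin{lemma}\label{small}
The norms $\|B_k-T\|_\alpha$, $\|B_k^\sharp-T\|_\alpha$ and $\|S_k-\Id\|_\alpha$ are at most $c/Q$.
\end{lemma}

\begin{proof}
These matrices have at most three nonzero entries in each row and column, in fixed positions. So it suffices to bound each entry.

We have $B_k-T=(Y\circ f)T-TY$. By the choice of the weights, $Y_a(fx)T-TY_a(x)$ kills $e_j$ for $j<N$. It sends $e_N$ to a multiple of $e_{-N}$, whose coefficient is a combination of $g_a(f^{N+1}x)$ and $g_a(f^{-N}x)$ with factors at most $cHe^{-\kappa N}$. The $\alpha$-norm of this coefficient is at most
\[
cHQe^{-(\kappa-\alpha\chi)N}=cQ^{7-6D}e^{\alpha\chi D}\le c/Q.
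\]
The same estimate holds for $B_k^\sharp$.

Next, $S_k=\Theta+Y^\sharp\Theta-\Theta Y$. The function $d_a/\e$ is bounded by $1$ and is $Q^3e^{\chi D}$-Lipschitz. So $\|e^{d_a}-1\|_\alpha\le c\e Q^3e^{\alpha\chi D}=c/Q$. We have $d_{a+1}-d_a=\e w_a$ for $a\ne0$, and $\e+d_1-d_0=\e w_0$. Hence the block of $S_k$ on the edge $a$ is
\[
\pm e^{d_a}(e^{\e w_a}-1)\,Y_a.
\]
By \eqref{idle}, its $j$th entry vanishes for $|j|\le D$. For $|j|>D$, the function $\e^{-1}e^{d_a}(e^{\e w_a}-1)\,g_a\circ f^{-j}$ is bounded by $c$ and is $cQ^3e^{\chi|j|}$-Lipschitz. So the $j$th entry has $\alpha$-norm at most
\[
c\,\e HQ^3e^{-(\kappa-\alpha\chi)|j|}\le cQ^{2+3-6}=c/Q.\qedhere
\]
\end{proof}

Let $X$ be the Hilbert sum of the $X_k$, $k\ge k_0$. Let $B$, $B^\sharp$ and $S$ be the corresponding direct sums. Since $\|T^{\pm1}\|\le e^{\kappa/2+1/N}$, Lemma \ref{small} shows that for large $k_0$ they are $\alpha$-H\"older maps into $GL(X)$. Put
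\[
A=(S\circ f)^{-1}B^\sharp S.
\]
At a point $p=f^np$, the return maps of $B_k$ and $B_k^\sharp$ are
\[
(\Id+Y(p))\,T^n\,(\Id-Y(p))\qquad\text{and}\qquad(\Id+Y^\sharp(p))\,T^n\,(\Id-Y^\sharp(p)).
\]
Since $\Theta$ commutes with $T$, the operator $S_k(p)$ conjugates the first to the second. Hence $A$ and $B$ have equal periodic data.

Given $\eta>0$, we have $\|B_k(x)^{\pm1}\|\le e^{\alpha\chi/2+\eta}$ for all $x$ and all but finitely many $k$. Each remaining block is continuously cohomologous to its $T$, so its $n$th iterates are $O(e^{|n|/N})$. Since $1/N\le\alpha\chi/2$ for large $k_0$, this proves (1).

\subsection{There is no measurable solution}
Suppose that (2) fails. Multiplying the solution by $S$, we get a weakly measurable $C$ with values in $GL(X)$ such that $B^\sharp C=(C\circ f)B$ almost everywhere.

Let $C_{kl}:X_l\to X_k$ be the blocks of $C$, and put $Z_{kl}=(\Id-Y^\sharp)C_{kl}(\Id+Y)$, where each factor is taken in the appropriate block. Then $TZ_{kl}(x)=Z_{kl}(fx)T$. Let $n=(2D_k^2+1)(2D_l^2+1)$. The component $W:V_{l,b}\to V_{k,a}$ of $Z_{kl}$ satisfies
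\[
W(f^nx)=(r_{k,a}/r_{l,b})^n\,W(x).
\]
By recurrence, $W=0$ unless $(k,a)=(l,b)$. In that case $W$ is constant, because $f^n$ is ergodic. So almost everywhere $C$ preserves each $X_k$, and there
\begin{equation}\label{Cform}
C=Z+Y^\sharp Z-ZY,\qquad Z=\bigoplus_aZ_a\ \text{ constant}.
\end{equation}

Since $X$ is separable, $\|C\|$ and $\|C^{-1}\|$ are measurable. Choose $R$ and a set $\Omega$ with $\mu(\Omega)\ge3/4$ on which $\|C^{\pm1}\|\le R$ and \eqref{Cform} holds for all $k$. We claim that for infinitely many $k$,
\begin{equation}\label{dense}
\mu(\Omega\cap E_{k,a})>\tfrac12\mu(E_{k,a})\qquad\text{for all }a.
\end{equation}
Otherwise, for each large $k$ choose $a(k)$ violating \eqref{dense}, and let $p_k=1/(5m_k)$. By independence, the functions $p_k^{-1/2}(1_{E_{k,a(k)}}-p_k)$ are orthogonal, and they have norm at most $1$. Their inner products with $1_\Omega$ are at most $-\sqrt{p_k}/4$. Bessel's inequality gives $\sum p_k<\infty$, which is false.

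Fix $k$ satisfying \eqref{dense}, and put $z_a=\langle Z_ae_0,e_0\rangle$. Let $\vartheta_0=e^\e$, and $\vartheta_a=1$ for $a\ne0$. On $\Omega$, the block of $C$ on the edge $a$ satisfies
\begin{equation}\label{edge}
\|\vartheta_aY_a(x)Z_{a''}-Z_{a'}Y_a(x)\|\le R.
\end{equation}
Take $x\in\Omega\cap E_a$. The $(0,0)$ entry gives $|\vartheta_az_{a''}-z_{a'}|\le R/H$. Going around the cycle, we obtain
\[
|z_1-z_0|\le(m-1)R/H,\qquad|e^\e z_1-z_0|\le R/H.
\]
Hence $|z_0|\le2mR/(\e H)\le R/Q$.

Now let $0<|j|\le N$. The upper right entry of the matrix $f^{-j}$ is nonzero, so $x^1$ and $(f^{-j}x)^1$ are independent. Thus $\mu(E_0\cap f^jJ_0)=\mu(E_0)/m$. By \eqref{dense}, there is $x\in\Omega\cap E_0$ with $g_0(f^{-j}x)=0$. At this point the $(j,0)$ entry in \eqref{edge}, for $a=0$, gives $|\langle Z_0e_0,e_j\rangle|\le R/H$. Therefore
\[
\|Z_0e_0\|^2\le R^2/Q^2+2NR^2/H^2\le3R^2/Q^2.
\]
But $C=Z_0$ on $V_0$ by \eqref{Cform}, so $\|Z_0e_0\|\ge1/R$. For large $k$ this is a contradiction.\qed

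\section{Proof of Theorem \ref{thmC}}

Let $\|\cdot\|_r$ be the $C^r$ norm. For a subshift, take $r=1$, use the Lipschitz norm, and read ``Lipschitz'' for ``$C^r$''. Fix $L\ge2$ such that $f^{\pm1}$ is $L$-Lipschitz and $\|u\circ f^{\pm1}\|_r\le L\|u\|_r$ for all functions $u$. Put $\Lambda=L^{2r+2}$.

\subsection{The construction}
Choose four distinct periodic orbits $O_1^\pm,O_2^\pm$. For $i=1,2$, choose a point $z_i$ that is backward asymptotic to $O_i^+$ and forward asymptotic to $O_i^-$. The closures $Z_1,Z_2$ of the orbits of $z_1,z_2$ are disjoint. Choose positive $C^r$ functions $a$ and $t$ such that
\[
a=\Lambda^{\pm1}\ \text{ near }O_1^\pm\cup O_2^\pm,\qquad t=i\ \text{ near }Z_i.
\]
Define an invertible operator $T$ on functions by $(Tu)(fx)=a(x)u(x)$.

For $k\ge k_0$, with $k_0$ large, let $\psi_{i,k}:M\to[0,1]$ be supported in the ball of radius $L^{-2k}$ about $z_i$, with $\psi_{i,k}(z_i)=1$ and $\|\psi_{i,k}\|_r\le cL^{2rk}$. For $x$ in this ball and $|j|\le k+1$, we have $d(f^jx,f^jz_i)\le L^{1-k}$. So there is $J$, independent of $k$, such that $a(f^jx)=\Lambda^{-1}$ and $a(f^{-j}x)=\Lambda$ for $J\le j\le k$. It follows that
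\[
\|T^{k+1}\psi_{i,k}\|_r+\|T^{-k}\psi_{i,k}\|_r\le c\Lambda^{-k}L^kL^{2rk}=cL^{-k}.
\]
Therefore
\[
\varphi=\sum_{i=1}^2\sum_{k\ge k_0}\big(T^{-k}\psi_{i,k}-T^{k+1}\psi_{i,k}\big)\circ f
\]
is a $C^r$ function. We define
\[
B=\begin{pmatrix}a&\varphi\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}a\cdot(t\circ f)/t&\varphi\\0&1\end{pmatrix}.
\]

On the set of periodic points, let
\[
u=\sum_{i=1}^2\sum_{k\ge k_0}\sum_{|j|\le k}T^j\psi_{i,k}.
\]
Since $z_i$ is not periodic, only finitely many terms are nonzero on each periodic orbit. The function $u$ has three properties.
\begin{enumerate}
\item $u(fp)=a(p)u(p)+\varphi(p)$, by telescoping.
\item If $u(p)\ne0$, then $t(fp)=t(p)$. Indeed, $p$ and $fp$ are then within $L^{1-k_0}$ of the same $Z_i$.
\item $u(p)\to\infty$ as $p\to z_i$, because $u\ge\sum_k\psi_{i,k}$.
\end{enumerate}
By (1) and (2), both $A(p)$ and $B(p)$ send the vector $(u(p),1)$ to $(u(fp),1)$. So if $p=f^np$, both $\cA^n_p$ and $\cB^n_p$ fix $(u(p),1)$. Both also multiply $(1,0)$ by $a_n(p)=a(p)\cdots a(f^{n-1}p)$. Hence $\cA^n_p=\cB^n_p$.

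\subsection{There is no continuous solution}
Let $\mathcal P$ be the set of points $p=f^np$ with $a_n(p)\ne1$. It is dense. Indeed, by the specification property, every nonempty open set meets a periodic orbit that spends almost all of its time near $O_1^+$.

Suppose that $C$ is a continuous solution of \eqref{coh}. For $p\in\mathcal P$, the matrix $C(p)$ commutes with $\cB^n_p=\cA^n_p$. So it preserves the two eigenlines, spanned by $(1,0)$ and $(u(p),1)$. By density,
\[
C=\begin{pmatrix}c_1&c_3\\0&c_2\end{pmatrix}\qquad\text{everywhere.}
\]
The diagonal entries of \eqref{coh} show that $c_2$ and $c_1/t$ are $f$-invariant. By transitivity, $c_2$ is constant and $c_1=\kappa t$ for a constant $\kappa\ne0$. Invariance of the second eigenline gives
\[
c_3(p)=\big(c_2-\kappa t(p)\big)u(p),\qquad\forall p\in\mathcal P.
\]
Let $p\to z_i$ within $\mathcal P$. Since $c_3$ is bounded, (3) forces $c_2=\kappa i$ for both $i=1$ and $i=2$. Hence $\kappa=0$, a contradiction.\qed

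\end{document}
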